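\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\La}{(-\Delta)^\alpha}

\begin{document}

\title[The BKM criterion for non-resistive MHD]{The Beale-Kato-Majda criterion for the 3D MHD equations without resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vorticity alone controls blow-up for the 3D viscous non-resistive MHD equations: a solution stays regular as long as $\int_0^T\|\nabla\times u\|_\infty\,dt$ is finite. It is even enough that $\int_0^T\|\Delta_q(\nabla\times u)\|_\infty\,dt$ be small on average over a large finite set of low Littlewood-Paley shells. The viscosity may be of any order $(-\Delta)^\alpha$, $0<\alpha\le1$. The proof rests on a new H\"older estimate for the magnetic field, which is independent of the viscosity and holds for the ideal system as well.

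\bigskip

\noindent CLASSIFICATION CODE: 35Q35, 76W05, 35B44.
\end{abstract}

\maketitle

\section{Introduction}

Consider the incompressible magneto-hydrodynamics (MHD) system in $\R^3$,
\begin{equation}\label{MHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla p&=-\nu\La u,\\
b_t+u\cdot\nabla b-b\cdot\nabla u&=-\mu\La b,\\
\nabla\cdot u=\nabla\cdot b&=0,
\end{split}
\end{equation}
for the velocity $u$, the magnetic field $b$ and the total pressure $p$. The vorticity is $\omega=\nabla\times u$. The classical equations correspond to $\alpha=1$. Our main concern is the non-resistive case $\nu>0$, $\mu=0$, in which the magnetic field is frozen into a viscous fluid. In all our results we assume that
\begin{equation}\label{param}
0<\alpha\le1,\qquad 0\le\mu\le\nu,\qquad \mu=0\ \text{ if }\ \alpha<\tfrac12 .
\end{equation}
For $\lambda,\ell>0$ the transformation
\begin{equation}\label{scaling}
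(u,b)(t,x)\mapsto \ell\,(u,b)(\ell t/\lambda,\,x/\lambda),\qquad (\nu,\mu)\mapsto \ell\lambda^{2\alpha-1}(\nu,\mu)
\end{equation}
maps solutions to solutions. It preserves \eqref{param} and the time integrals of $\|\omega\|_\infty$ and $\|\nabla u\|_\infty$.

Beale, Kato and Majda \cite{BKM} showed that a smooth solution of the Euler equations continues past $T$ if
\begin{equation}\label{BKM}
\int_0^T\|\omega\|_\infty\,dt<\infty .
\end{equation}
Planchon \cite{P} replaced this BKM condition by the smallness of
\begin{equation}\label{Planchon}
\lim_{\varepsilon\to0}\,\sup_q\int_{T-\varepsilon}^T\|\Delta_q\omega\|_\infty\,dt,
\end{equation}
with $\Delta_q$ the Littlewood-Paley projections. For ideal MHD, the analogous theorems of Caflisch, Klapper and Steele \cite{CKS} and of Cannone, Chen and Miao \cite{CCM} require the same conditions on the current $\nabla\times b$.

A recurring question is whether the magnetic field can be left out of such criteria. For the classical system with positive resistivity the answer is yes. When $\nu,\mu>0$, He and Xin \cite{HX} and Zhou \cite{Zh} found Prodi-Serrin conditions on $u$ alone, and Chen, Miao and Zhang \cite{CMZ} showed that smallness of \eqref{Planchon} suffices. Cheskidov and Dai \cite{CD}, building on \cite{CS}, reduced this to
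\begin{equation}\label{CDcrit}
\limsup_{q\to\infty}\int_{T/2}^T1_{q\le Q_r(t)}\|\Delta_q\omega\|_\infty\,dt\le c_r .
\end{equation}
Here $2^{Q_r(t)}$ is a dissipation wavenumber, above which a critical norm of $u$ is less than $c_r\min\{\nu,\mu\}$. When $\nu=0$ and $\mu>0$, Lei and Zhou \cite{LZ} proved that $\omega\in L^1(0,T;BMO)$ is enough.

All of these results use the diffusion in the induction equation. For $\nu>0$ and $\mu=0$, the best condition on the velocity alone that we know of is that of Fan and Ozawa \cite{FO} (see also \cite{FMRR}),
\begin{equation}\label{Lip}
A(T)<\infty,\qquad\text{where}\quad A(t):=\int_0^t\|\nabla u\|_\infty\,d\tau .
\end{equation}
For the Euler equations one passes from \eqref{Lip} to \eqref{BKM} by a logarithmic inequality, because Sobolev norms are bounded by $e^{CA(t)}$. For the non-resistive system the direct energy estimate has the growth rate $\|\nabla u\|_\infty+\nu^{-1}\|b\|_\infty^2$, and $\|b\|_\infty$ may itself be of size $e^{A(t)}$. The resulting bound is a double exponential in $A(t)$, which a logarithm cannot absorb. For $\alpha<1$ that estimate loses derivatives.

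In this paper we remove the extra exponential, for every $\alpha$ in \eqref{param}, and obtain the following criterion. Regular solutions are defined in Section \ref{sec:sol}.

\begin{Theorem}\label{thm}
Let $\nu>0$ and $s>\frac52-\alpha$. There is $c_0=c_0(s,\alpha)>0$ with the following property. If a solution $(u,b)$ of \eqref{MHD} is $H^s$-regular on $[0,T)$ and
\begin{equation}\label{criterion}
\liminf_{Q\to\infty}\frac1Q\sum_{q=1}^Q\int_0^T\|\Delta_q\omega\|_\infty\,dt<c_0,
\end{equation}
then it is $H^s$-regular on $[0,T]$.

More precisely, there is $Q_0$ such that if
\begin{equation}\label{criterionQ}
\sum_{q=1}^Q\int_0^T\|\Delta_q\omega\|_\infty\,dt\le c_0Q
\end{equation}
for a single integer $Q\ge Q_0$, then $\|u(t)\|_{H^s}+\|b(t)\|_{H^s}\le2^Q$ on $[0,T)$. The number $Q_0$ depends only on $s,\alpha,\nu$ and on upper bounds for $T$ and the $H^s$ norm of the initial data. It does not depend on $\mu$.
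\end{Theorem}

The BKM criterion and several others follow.

\begin{Theorem}\label{thm:compare}
Let $\nu>0$, $s>\frac52-\alpha$, and let $(u,b)$ be $H^s$-regular on $[0,T)$. Each of the conditions below implies that it is $H^s$-regular on $[0,T]$.
\begin{enumerate}
\item $\displaystyle\lim_{\varepsilon\to0}\limsup_{q\to\infty}\int_{T-\varepsilon}^T\|\Delta_q\omega\|_\infty\,dt<c_0$.
\smallskip
\item $\omega\in L^1(0,T;\dot B^0_{\infty,\infty})$. This includes \eqref{BKM} and $\omega\in L^1(0,T;BMO)$.
\smallskip
\item $\nabla u+(\nabla u)^T\in L^1(0,T;\dot B^0_{\infty,\infty})$.
\smallskip
\item $u\otimes u-b\otimes b\in L^1(0,T;\dot B^{2-2\alpha}_{\infty,\infty})$.
\smallskip
\item $\displaystyle\liminf_{t\to T-}\frac{A(t)}{|\ln(T-t)|}<c_0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
At $\mu=0$ the wavenumber in \eqref{CDcrit} is infinite, and \eqref{CDcrit} becomes condition (1). So the criterion of \cite{CD} survives when the resistivity is switched off. Together with \cite{CMZ,LZ}, condition (2) shows that \eqref{BKM} is a continuation criterion for the classical MHD system whenever $(\nu,\mu)\ne(0,0)$.
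\end{Remark}

\begin{Remark}
If $\int_0^T\|\omega\|_\infty\,dt\le\Omega$, then $[0,T]$ splits into at most $1+C\Omega$ intervals on each of which \eqref{criterionQ} holds for all $Q$. Theorem \ref{thm} then bounds the $H^s$ norm uniformly in the resistivity, within the range \eqref{param}.
\end{Remark}

The main new ingredient is an estimate that does not see the dissipation at all. Write $[f]_\theta$ for the H\"older seminorm of order $\theta$.

\begin{Theorem}\label{thm:holder}
Let $\nu\ge0$, let $(u,b)$ be $H^s$-regular on $[0,T)$, and let $0<\theta<1$, $\theta\le s-\frac32$.
\begin{enumerate}[(a)]
\item There is $C=C(\theta,\alpha)$, independent of $\nu$ and $\mu$, such that for $0\le t<T$
\[
[u(t)]_\theta+[b(t)]_\theta\le C\big([u(0)]_\theta+[b(0)]_\theta\big)\exp\Big(C\int_0^t\|\nabla u\|_\infty\,d\tau\Big).
\]
\item If $\nu=\mu=0$ and \eqref{BKM} holds, then $[u(t)]_\theta+[b(t)]_\theta$ is bounded on $[0,T)$.
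\end{enumerate}
\end{Theorem}

Part (a) says that $b$ obeys the same kind of bound as a passive scalar. This is false for the induction equation alone: the shear $u=(f(x_2),0,0)$ turns the field $(0,1,0)$ into $(tf'(x_2),1,0)$, whose H\"older norm is not controlled by $\|f'\|_\infty$. The estimate comes from the Lorentz force.

We do not obtain a continuation criterion for the ideal system. Part (b) only shows that \eqref{BKM} excludes current sheets, and more generally any loss of H\"older regularity of order below one. Ideal singularities that stay in all these H\"older classes were recently constructed by Dai and Yang \cite{DY}. In their example \eqref{BKM} fails.

The idea behind Theorem \ref{thm:holder} is as follows. Along a moving field line, one dyadic shell of $(u,b)$ solves a one-dimensional damped wave equation. Every error term contains a factor $\nabla u$, except one that is quadratic in $b$. We split the shell according to its frequency along the line. At low frequencies the stretching term $b\cdot\nabla u$ is weak, so $b$ changes little. At high frequencies magnetic tension makes the response to the quadratic term small, provided the waves are damped. We supply this damping artificially. The added term is linear in $u$, so it only costs a multiple of $A(t)$.

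Several of these ingredients have precedents. Damped wave equations along field lines appear in the small data theory of Lin, Xu and Zhang \cite{LXZ}. Our splitting frequency is a large multiple of the critical balance frequency of Goldreich and Sridhar \cite{GS}. Adding damping through a controlled variable is the device of observers and nudging, see \cite{AOT}. We also use the commutator of Constantin, E and Titi \cite{CET}. The final frequency truncation follows \cite{P,CD}, and part (b) is a losing estimate in the manner of Bahouri and Chemin \cite{BC}.

Section \ref{sec:pre} collects notation, Littlewood-Paley tools and the definition of solutions. The three theorems are proved in Section \ref{sec:reg}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The constants $c,C$, and those implicit in $\lesssim$ and $\sim$, depend at most on $s$, $\alpha$ and the H\"older exponents involved. Constants denoted by $K$ may depend in addition on $\nu$ and on upper bounds for $T$ and $\|u(0)\|_{H^s}+\|b(0)\|_{H^s}$. No constant depends on $\mu$. We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the $L^2$ product, $\mathbb P$ for the Leray projector, and $\langle y\rangle=1+|y|$. For $0<\theta\le1$,
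\[
[f]_\theta=\sup_{x,\ y\ne0}|y|^{-\theta}|f(x+y)-f(x)|,\qquad\text{so that}\quad [f]_1=\|\nabla f\|_\infty .
\]

\subsection{Littlewood-Paley decomposition}
Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac34,\frac34]$ and vanishes outside $(-1,1)$. For $q\in\mathbb Z$ put $\lambda_q=2^q$ and
\[
f_{\le q}=\chi(|D|/\lambda_{q+1})f,\qquad f_q=\Delta_qf=f_{\le q}-f_{\le q-1}.
\]
Thus $f_q$ has spectrum in $\frac34\lambda_q\le|\xi|\le2\lambda_q$, and $f=\sum_{q\in\mathbb Z}f_q$ for $f\in L^2$. We set $\|f\|_{\dot B^r_{\infty,\infty}}=\sup_q\lambda_q^r\|f_q\|_\infty$.

We use the following standard facts, for which see \cite{BCD}. Bernstein's inequality gives $\|f_q\|_\infty\lesssim\lambda_q^{3/2}\|f_q\|_2$. For $f\in L^2$ and $0<\theta<1$,
\begin{equation}\label{holderLP}
[f]_\theta\sim\|f\|_{\dot B^\theta_{\infty,\infty}},
\end{equation}
uniformly for $\theta$ in compact subsets of $(0,1)$. If $\nabla\cdot u=0$, then $\Delta u=-\nabla\times\omega=\nabla\cdot(\nabla u+(\nabla u)^T)$, and hence
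\begin{equation}\label{curlLP}
\|\nabla u_q\|_\infty\sim\|\Delta_q\omega\|_\infty\sim\|\Delta_q(\nabla u+(\nabla u)^T)\|_\infty .
\end{equation}
Finally, let $f_q^*=\sum_{p\ge q-4}\|f_p\|_2$. Young's inequality for sequences gives
\begin{equation}\label{young}
\sum_{q\ge0}\lambda_q^{2r}(f_q^*)^2\le C_r\|f\|_{H^r}^2,\qquad r>0 .
\end{equation}

\begin{Lemma}\label{le-comm}
Let $\nabla\cdot v=0$ and $0<\vartheta,\vartheta'\le1$. Then the commutator $[\Delta_q,v\cdot\nabla]f=\Delta_q(v\cdot\nabla f)-v\cdot\nabla f_q$ satisfies
\[
\|[\Delta_q,v\cdot\nabla]f\|_2\lesssim[v]_\vartheta\lambda_q^{1-\vartheta}f_q^*+[f]_{\vartheta'}\lambda_q^{1-\vartheta'}v_q^* .
\]
\end{Lemma}

\begin{proof}
Let $\phi_q$ be the kernel of $\Delta_q$ and $g=f-f_{\le q-5}$. After an integration by parts,
\[
[\Delta_q,v\cdot\nabla]g(x)=\int\nabla\phi_q(x-y)\cdot(v(y)-v(x))\,g(y)\,dy .
\]
The $L^2$ norm of this is $\lesssim[v]_\vartheta\lambda_q^{1-\vartheta}\|g\|_2$, and $\|g\|_2\le f_q^*$. For the remaining part, the spectral supports give
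\[
[\Delta_q,v\cdot\nabla]f_{\le q-5}=\sum_{|p-q|\le2}\Delta_q(v_p\cdot\nabla f_{\le q-5}).
\]
It remains to note that $\|\nabla f_{\le q-5}\|_\infty\lesssim[f]_{\vartheta'}\lambda_q^{1-\vartheta'}$.
\end{proof}

\subsection{Definition of solutions}\label{sec:sol}

\begin{Definition}
Let $s>\frac52-\alpha$ if $\nu>0$, and $s>\frac52$ if $\nu=0$. A distributional solution $(u,b)$ of \eqref{MHD} is \emph{$H^s$-regular on $[0,T)$} if $u,b\in C([0,T);H^s)$ and, when $\nu>0$, also $u\in L^2(0,T';H^{s+\alpha})$ for all $T'<T$. It is \emph{$H^s$-regular on $[0,T]$} if in addition
\[
\sup_{0\le t<T}\big(\|u(t)\|_{H^s}+\|b(t)\|_{H^s}\big)<\infty .
\]
\end{Definition}

For such solutions $A(t)$ is finite and continuous on $[0,T)$, and $\|u\|_2^2+\|b\|_2^2$ does not increase.

\begin{Remark}
For $s>\frac52$ the classical energy method gives a unique regular solution, on a time interval determined by the $H^s$ norm of the data. For $\alpha=1$, $\nu>0$, $\mu=0$ the same holds for all $s>\frac32$, by Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR}. In these cases a solution that is regular on $[0,T]$ continues beyond $T$. Local existence is not used in the proofs below.
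\end{Remark}

\section{Regularity Criterion}\label{sec:reg}

Throughout this section $(u,b)$ is $H^s$-regular on $[0,T)$. For $q\in\mathbb Z$ let
\[
h_q(t)=\|u_q(t)\|_\infty+\|b_q(t)\|_\infty,\qquad H_\theta(t)=\sup_q\lambda_q^\theta h_q(t),
\]
\[
a_q(t)=\sup_{x,y}\frac{|u(t,x+y)-u(t,x)|}{\lambda_q^{-1}+|y|}\le\|\nabla u(t)\|_\infty .
\]
If $0<\theta<1$ and $\theta\le s-\frac32$, then $H_\theta\sim[u]_\theta+[b]_\theta$, and $H_\theta$ is locally bounded on $[0,T)$ by Bernstein's inequality.

\subsection{Proof of Theorem \ref{thm}}
The proof has three steps.
\begin{enumerate}[(i)]
\item We prove the following estimate for a single shell.

\begin{Proposition}\label{prop}
Let $\nu\ge0$, $0<\theta<1$ and $\theta\le s-\frac32$. Let $I=[t_1,t_2]\subset[0,T)$, $q\in\mathbb Z$ and $R\ge1$ satisfy $\int_Ia_q\,dt\le R^{-3}$. Then
\begin{equation}\label{shell}
h_q(t_2)\le C_1h_q(t_1)+\frac{C_1}{R}\,\lambda_q^{-\theta}\sup_IH_\theta .
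\end{equation}
The constant $C_1=C_1(\theta,\alpha)\ge1$ is bounded for $\theta$ in compact subsets of $(0,1)$.
\end{Proposition}

\item We deduce Theorem \ref{thm:holder}(a), and from it an $H^s$ bound that is a single exponential in $A(t)$.
\item We bound $A(t)$ using \eqref{criterionQ}.
\end{enumerate}

\medskip
\noindent{\bf Step (i):}
We begin with the damped wave equation on the line. Its propagator has the symbol
\[
E_m(t,k)=\exp\left(t\begin{pmatrix}-m&ik\\ ik&0\end{pmatrix}\right),\qquad t\ge0,\quad k\in\R .
\]
If $f(k)$ is the Fourier transform of a finite measure on $\R$, let $\|f\|_\M$ be the total variation of that measure. This norm is submultiplicative and invariant under dilations, and $\|e^{ikt}\|_\M=1$. By the Cauchy-Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{CB}
\|f\|_\M\lesssim\|f\|_2^{1/2}\|f'\|_2^{1/2}.
\end{equation}
Bounds of the following type are classical. We include a proof because we need their dependence on $m$. Let $e_1=(1,0)^T$.

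\begin{Lemma}\label{le-1D}
For all $m,R>0$, $t\ge0$ and $j=0,1,2,\dots$,
\begin{align}
\|m^j\partial_m^jE_m(t,\cdot)\|_\M&\le C_j,\label{E1}\\
\int_0^\infty\big\|(1-\chi(\cdot/R))\,m^j\partial_m^jE_m(t,\cdot)e_1\big\|_\M\,dt&\le C_j\Big(\frac1R+\frac1m\Big).\label{E2}
\end{align}
\end{Lemma}

\begin{proof}
The symbol is entire in $m$, and $E_{mz}(t,k)=E_z(mt,k/m)$. By Cauchy's formula in $z$, it suffices to find $\varepsilon_0\in(0,\frac1{10})$ such that for complex $z$ with $|z-1|\le\varepsilon_0$ and all $\rho>0$,
\begin{equation}\label{Ez}
\|E_z(t,\cdot)\|_\M\lesssim1,\qquad\int_0^\infty\|(1-\chi(\cdot/\rho))E_z(t,\cdot)e_1\|_\M\,dt\lesssim\frac1\rho+1 .
\end{equation}
One then takes $\rho=R/m$ and rescales time.

The eigenvalues of the generator solve $\zeta^2+z\zeta+k^2=0$. For $|k|\le\frac14$ they are
\[
\zeta_\pm=-\frac z2\pm\sqrt{\frac{z^2}4-k^2}.
\]
For small $\varepsilon_0$ they are smooth in $k$ and uniformly separated, and
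\[
\operatorname{Re}\zeta_-\le-\tfrac12,\qquad \zeta_+=k^2/\zeta_-,\qquad\operatorname{Re}\zeta_+\le-\tfrac12k^2,\qquad|\partial_k\zeta_+|\lesssim|k| .
\]
The spectral projections $P_\pm$ are smooth as well, and
\begin{equation}\label{Pe1}
P_+e_1=\frac{(\zeta_+,\,ik)^T}{\zeta_+-\zeta_-}=O(|k|).
\end{equation}
Write $E_z=E^\flat+E^\sharp$ with $E^\flat=\chi(4k)e^{\zeta_+t}P_+$.

\smallskip
\emph{The slow part.} On $|k|\le\frac14$ we have $|E^\flat|\lesssim e^{-k^2t/2}$ and $|\partial_kE^\flat|\lesssim(1+|k|t)e^{-k^2t/2}$. Hence $\|E^\flat\|_2\lesssim(1+t)^{-1/4}$ and $\|\partial_kE^\flat\|_2\lesssim(1+t)^{1/4}$, so $\|E^\flat\|_\M\lesssim1$ by \eqref{CB}.

The function $f=(1-\chi(k/\rho))E^\flat e_1$ is supported in $|k|\ge\frac34\rho$. By \eqref{Pe1},
\[
|f|\lesssim|k|e^{-k^2t/2},\qquad|\partial_kf|\lesssim(1+k^2t)e^{-k^2t/2}.
\]
So $\|f\|_2\lesssim t^{-3/4}e^{-c\rho^2t}$ and $\|\partial_kf\|_2\lesssim t^{-1/4}e^{-c\rho^2t}$. Therefore $\|f\|_\M\lesssim t^{-1/2}e^{-c\rho^2t}$, and the time integral of this is $\lesssim1/\rho$.

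\smallskip
\emph{The fast part.} To finish the proof of \eqref{Ez} we show that $\|E^\sharp\|_\M\lesssim e^{-ct}$. We have
\[
E^\sharp=\chi(4k)e^{\zeta_-t}P_-+\big(\chi(k/4)-\chi(4k)\big)E_z+\big(1-\chi(k/4)\big)E_z .
\]
The second term is supported in $\frac3{16}\le|k|\le4$. There both eigenvalues have negative real part when $z=1$. By compactness, $|E_z|\lesssim e^{-ct}$ on this set if $\varepsilon_0$ is small. Duhamel's formula then gives $|\partial_kE_z|\lesssim te^{-ct}$. Thus \eqref{CB} takes care of the first two terms.

The third term is supported in $|k|\ge3$. There the eigenvalues are $-\frac z2\pm i(k+r)$, where
\[
r=k\Big(\sqrt{1-z^2/(4k^2)}-1\Big),\qquad|r|\le\frac{|z|^2}{4|k|}\le\frac18,\qquad|\partial_kr|\lesssim k^{-2}.
\]
The corresponding projections $\widetilde P_\pm$ satisfy
\[
\widetilde P_\pm=\frac12\,\mathrm{Id}\pm\frac1{2i(k+r)}\begin{pmatrix}-z/2&ik\\ ik&z/2\end{pmatrix}=P_\pm^\infty+O(|k|^{-1}),\qquad\partial_k\widetilde P_\pm=O(k^{-2}),
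\]
with constant matrices $P_\pm^\infty$. Hence
\[
E_z=\sum_\pm e^{-zt/2}e^{\pm ikt}(P_\pm^\infty+\varrho_\pm),\qquad\varrho_\pm=e^{\pm irt}\widetilde P_\pm-P_\pm^\infty,
\]
and $|\varrho_\pm|+|\partial_k\varrho_\pm|\lesssim(1+t)e^{t/8}|k|^{-1}$. Apply \eqref{CB} to $(1-\chi(k/4))\varrho_\pm$. Since $\operatorname{Re}z\ge\frac9{10}$, the third term is also $\lesssim e^{-ct}$ in $\M$.
\end{proof}

We now add three more variables. For bounded continuous functions $F(\sigma,y)$ on $\R\times\R^3$ put
\[
\|F\|_*=\sup_{\sigma,y}\,\langle y\rangle^{-2}|F(\sigma,y)|,
\]
and let $(k,\xi)$ be dual to $(\sigma,y)$. Fix $\psi\in C_c^\infty(\{\frac12<|\xi|<3\})$ equal to $1$ near $\{\frac34\le|\xi|\le2\}$. Given $R\ge1$, let $\Pi=\chi(D_\sigma/R)$, and let $S(t)$ be the Fourier multiplier with symbol
\[
\psi(\xi)\,e^{-\mu|\xi|^{2\alpha}t}E_{m(\xi)}(t,k),\qquad m(\xi)=R^2+(\nu-\mu)|\xi|^{2\alpha}.
\]
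On functions whose $y$-spectrum lies in $\{\frac34\le|\xi|\le2\}$, $S(t)$ is the propagator of
\[
\partial_tU+(R^2+\nu(-\Delta_y)^\alpha)U=\partial_\sigma B,\qquad\partial_tB+\mu(-\Delta_y)^\alpha B=\partial_\sigma U .
\]

\begin{Lemma}\label{le-S}
There is a function $g\ge0$ with $\int_0^\infty g\,dt\lesssim1/R$ such that, for $t\ge0$,
\begin{align}
\|S(t)(F,G)\|_*&\lesssim(1+\mu t)^{-2}(\|F\|_*+\|G\|_*),\label{S1}\\
\|(1-\Pi)S(t)(F,0)\|_*&\le(1+\mu t)^{-2}g(t)\|F\|_*,\label{S2}\\
\|\psi(D_y)e^{-t(-\Delta_y)^\alpha}F\|_*&\lesssim(1+t)^{-2}\|F\|_* .\label{S3}
\end{align}
Moreover, $\|\Pi F\|_*\lesssim\|F\|_*$ and $\|\partial_\sigma\Pi F\|_*\lesssim R\|F\|_*$.
\end{Lemma}

\begin{proof}
Let $n(k,\xi)$ be a symbol that vanishes for $\xi\notin\operatorname{supp}\psi$, and put
\[
|n|_6=\sum_{|\beta|\le6}\int\|\partial_\xi^\beta n(\cdot,\xi)\|_\M\,d\xi .
\]
Integration by parts in $\xi$ shows that, for each $y$, the kernel of $n$ is a measure in $\sigma$ of total variation $\lesssim\langle y\rangle^{-6}|n|_6$. Since $\langle y\rangle^{-4}\in L^1(\R^3)$, the operator norm of $n$ with respect to $\|\cdot\|_*$ is $\lesssim|n|_6$.

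On the support of $\psi$ we have, for $|\beta|\le6$,
\[
|\partial_\xi^\beta e^{-t|\xi|^{2\alpha}}|\lesssim(1+t)^{-2},\qquad|\partial_\xi^\beta m(\xi)|\lesssim m(\xi),\qquad m(\xi)\ge R^2,
\]
where we used $\mu\le\nu$. The first inequality gives \eqref{S3}. By the second, $\partial_\xi^\beta E_{m(\xi)}$ is a combination of the functions $m^j\partial_m^jE_m$, $j\le6$, evaluated at $m=m(\xi)$, with bounded coefficients that depend only on $\xi$. So \eqref{E1} gives \eqref{S1}. In the same way \eqref{S2} holds with
\[
g(t)=C\sum_{j\le6}\int_{\operatorname{supp}\psi}\big\|(1-\chi(\cdot/R))\,m^j\partial_m^jE_m(t,\cdot)e_1\big\|_\M\Big|_{m=m(\xi)}\,d\xi,
\]
and $\int g\,dt\lesssim R^{-1}+R^{-2}$ by \eqref{E2}. The bounds for $\Pi$ follow from its kernel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We may suppose that $\sup_IH_\theta>0$. Apply \eqref{scaling} with $\lambda=\lambda_q$ and $\ell=\lambda_q^\theta/\sup_IH_\theta$. This preserves \eqref{param} and $\int_Ia_q\,dt$, and reduces the proof to the case $q=0$, $\sup_IH_\theta=1$. Write $a=a_0$. On $I$ we then have
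\begin{equation}\label{incr}
|u(x+y)-u(x)|\lesssim\min\{a,1\}\langle y\rangle,\qquad|b(x+y)-b(x)|\lesssim\langle y\rangle,
\end{equation}
and $\int_Ia\,dt\le R^{-3}$. We must show that $h_0(t_2)\lesssim h_0(t_1)+1/R$. Only increments of $u$ and $b$ will enter the estimates. Neither the size of $b$ nor the length of $I$ will play a role.

\smallskip
\emph{A moving field line.} Write $\bar f=f_{\le0}$. The fields $\bar u$ and $\bar b$ are $C^1$ in time, and smooth and bounded with all derivatives in space. Fix $x_0\in\R^3$, and define $X:I\times\R\to\R^3$ by
\[
X(t_2,0)=x_0,\qquad\partial_\sigma X(t_2,\sigma)=\bar b(t_2,X(t_2,\sigma)),\qquad\partial_tX=\bar u(t,X).
\]
Thus a field line of $\bar b(t_2)$ is carried backward in time by $\bar u$. Let $w(t)=1+\mu(t_2-t)$. We claim that the curve stays close to being a field line, in the sense that
\begin{equation}\label{slip}
|e(t,\sigma)|\lesssim w(t),\qquad\text{where}\quad e=\partial_\sigma X-\bar b(t,X).
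\end{equation}

The induction equation gives $\partial_t\bar b=\nabla\times\overline{u\times b}-\mu\La\bar b$. Therefore
\[
\partial_te=e\cdot\nabla\bar u+\nabla\times\big(\bar u\times\bar b-\overline{u\times b}\big)+\mu\La\bar b,\qquad e(t_2,\sigma)=0,
\]
with all fields evaluated at $(t,X)$. By \eqref{incr}, $\|\nabla\bar u\|_\infty\lesssim a$. The difference $\bar u\times\bar b-\overline{u\times b}$ does not change when constant vectors are added to $u$ and $b$. To estimate its curl at a point $x$ we may thus assume that $u(x)=b(x)=0$. Then \eqref{incr} gives, at $x$,
\[
|\bar u|+|\nabla\bar u|+|\nabla\,\overline{u\times b}|\lesssim a,\qquad|\bar b|+|\nabla\bar b|\lesssim1,
\]
so the curl is $\lesssim a$. If $\mu>0$, then $2\alpha\ge1>\theta$ by \eqref{param}, and
\[
\|\La\bar b\|_\infty\lesssim\sum_{p\le0}\lambda_p^{2\alpha-\theta}\lesssim1 .
\]
Altogether $|\partial_te|\lesssim a|e|+a+\mu$. Since $\int_Ia\,dt\le1$, Gr\"onwall's inequality proves \eqref{slip}.

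\smallskip
\emph{The equations along the line.} With $X=X(t,\sigma)$, set
\begin{align*}
U(t,\sigma,y)&=(\Delta_0u)(t,X+y),&\tilde u(t,\sigma,y)&=u(t,X+y)-\partial_tX,\\
B(t,\sigma,y)&=(\Delta_0b)(t,X+y),&\tilde b(t,\sigma,y)&=b(t,X+y)-\partial_\sigma X .
\end{align*}
By \eqref{incr} and \eqref{slip},
\begin{equation}\label{tilde}
|\tilde u|\lesssim\min\{a,1\}\langle y\rangle,\qquad|\tilde b|\lesssim w\langle y\rangle,\qquad\|U\|_*\lesssim a,\qquad\|B\|_*\le1 .
\end{equation}
From now on $\nabla$, $\Delta_0$, $\mathbb P$ and $\La$ act in $y$. Substitute $u\cdot\nabla=\partial_tX\cdot\nabla+\tilde u\cdot\nabla$ and $b\cdot\nabla=\partial_\sigma X\cdot\nabla+\tilde b\cdot\nabla$ into \eqref{MHD}, and apply $\Delta_0\mathbb P$. The vectors $\partial_tX$ and $\partial_\sigma X$ do not depend on $y$, so the chain rule gives
\begin{equation}\label{UB}
\begin{split}
\partial_tU+(R^2+\nu\La)U-\partial_\sigma B&=F+G_1,\\
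\partial_tB+\mu\La B-\partial_\sigma U&=G_2,
\end{split}
\end{equation}
where
\[
F=\Delta_0\mathbb P\,\nabla\cdot(\tilde b\otimes\tilde b),\quad G_1=R^2U-\Delta_0\mathbb P\,\nabla\cdot(\tilde u\otimes\tilde u),\quad G_2=\Delta_0\nabla\times(\tilde u\times\tilde b).
\]
Here the artificial damping $R^2U$ has been added to both sides of the first equation. The operators $\Delta_0\mathbb P\,\nabla\cdot$ and $\Delta_0\nabla\times$ have Schwartz kernels. Hence \eqref{tilde} yields
\begin{equation}\label{forces}
\|F\|_*\lesssim w^2,\qquad\|G_1\|_*\lesssim R^2a,\qquad\|G_2\|_*\lesssim aw .
\end{equation}
All terms in \eqref{UB} are bounded and continuous, with $y$-spectrum in $\{\frac34\le|\xi|\le2\}$. So Duhamel's formula applies.

\smallskip
\emph{High frequencies along the line.} We have
\[
(U,B)(t_2)=S(t_2-t_1)(U,B)(t_1)+\int_IS(t_2-t)\big((F,0)+(G_1,G_2)\big)\,dt .
\]
Apply $1-\Pi$. Use \eqref{S2} for the term with $F$, and \eqref{S1} for the others. The decay factor in these bounds is $w(t)^{-2}$, which cancels the powers of $w$ in \eqref{forces}. We obtain
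\begin{equation}\label{high}
\|(1-\Pi)(U,B)(t_2)\|_*\lesssim h_0(t_1)+\int_0^\infty g\,dt+R^2\int_Ia\,dt\lesssim h_0(t_1)+\frac1R .
\end{equation}

\smallskip
\emph{Low frequencies along the line.} Apply $\Pi$ to \eqref{UB} and treat the $\sigma$-derivatives as forces. By \eqref{tilde}, $\|\partial_\sigma\Pi U\|_*\lesssim Ra$ and $\|\partial_\sigma\Pi B\|_*\lesssim R$. The second equation and \eqref{S3} give
\begin{equation}\label{lowB}
\|\Pi B(t_2)\|_*\lesssim h_0(t_1)+\int_Iw^{-2}(Ra+aw)\,dt\lesssim h_0(t_1)+\frac1{R^2}.
\end{equation}
Since $1+\nu(t_2-t)\ge w(t)$, the first equation gives
\begin{equation}\label{lowU}
\|\Pi U(t_2)\|_*\lesssim h_0(t_1)+\int_Ie^{-R^2(t_2-t)}w^{-2}\big(R+w^2+R^2a\big)\,dt\lesssim h_0(t_1)+\frac1R .
\end{equation}

Add \eqref{high}--\eqref{lowU} and evaluate at $\sigma=0$, $y=0$. This shows that
\[
|\Delta_0u(t_2,x_0)|+|\Delta_0b(t_2,x_0)|\lesssim h_0(t_1)+\frac1R .
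\]
As $x_0$ is arbitrary, \eqref{shell} follows. The exponent $\theta$ entered the constants only through \eqref{holderLP} and the sum $\sum_{p\le0}\lambda_p^{2\alpha-\theta}$, so $C_1$ is locally bounded in $\theta\in(0,1)$.
\end{proof}

\medskip
\noindent{\bf Step (ii):}
We first iterate Proposition \ref{prop} in time.

\begin{proof}[Proof of Theorem \ref{thm:holder}(a)]
Take $R=2C_1$, and let $J=[t_1,t_1']\subset[0,T)$ satisfy $\int_J\|\nabla u\|_\infty\,dt\le R^{-3}$. Proposition \ref{prop} applies to $[t_1,t_2]$ for every $t_2\in J$ and every $q$. Hence
\[
\sup_JH_\theta\le C_1H_\theta(t_1)+\tfrac12\sup_JH_\theta .
\]
The supremum is finite, so it is at most $2C_1H_\theta(t_1)$. The interval $[0,t]$ is a union of at most $1+R^3A(t)$ such intervals. Thus
\[
H_\theta(t)\le(2C_1)^{1+R^3A(t)}H_\theta(0),
\]
and \eqref{holderLP} finishes the proof.
\end{proof}

For the rest of this subsection and the next one, $\nu>0$. Since $s>\frac52-\alpha$, we can fix $\theta=\theta(s,\alpha)$ and $\gamma$ with
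\[
1-\alpha<\theta<\min\{1,s-\tfrac32\},\qquad\gamma=\frac{\alpha-1+\theta}{s+\alpha}\in(0,\tfrac12).
\]
Put
\[
N^2=\|u\|_2^2+\|b\|_2^2+\sum_{q\ge0}\lambda_q^{2s}\big(\|u_q\|_2^2+\|b_q\|_2^2\big)\sim\|u\|_{H^s}^2+\|b\|_{H^s}^2 .
\]

\begin{Proposition}\label{prop2}
There is $\kappa=\kappa(s,\alpha)>0$ such that
\begin{equation}\label{single}
N(t)^2+\int_0^t\|u\|_{H^{s+\alpha}}^2\,d\tau\le Ke^{2\kappa A(t)},\qquad0\le t<T .
\end{equation}
\end{Proposition}

\begin{proof}
Apply $\Delta_q$ to \eqref{MHD} and pair with $(u_q,b_q)$. The transport terms vanish, and $(b\cdot\nabla b_q,u_q)+(b\cdot\nabla u_q,b_q)=0$. Dropping the resistive term, we are left with
\[
\begin{split}
\frac12\frac d{dt}\big(\|u_q\|_2^2+\|b_q\|_2^2\big)+c\nu\lambda_q^{2\alpha}\|u_q\|_2^2\le&-([\Delta_q,u\cdot\nabla]u,u_q)-([\Delta_q,u\cdot\nabla]b,b_q)\\
&+([\Delta_q,b\cdot\nabla]b,u_q)+([\Delta_q,b\cdot\nabla]u,b_q).
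\end{split}
\]
Use Lemma \ref{le-comm} with the exponent $1$ for $u$ and the exponent $\theta$ for $b$. The right side is then
\[
\lesssim\|\nabla u\|_\infty\big((u_q^*)^2+(b_q^*)^2\big)+[b]_\theta\lambda_q^{1-\theta}u_q^*b_q^* .
\]
Multiply by $\lambda_q^{2s}$, sum over $q\ge0$, and use \eqref{young} and the decay of the energy. In the time-integrated sense,
\[
\frac d{dt}N^2+c\nu\|u\|_{H^{s+\alpha}}^2\le(C\|\nabla u\|_\infty+K)N^2+C[b]_\theta\|u\|_{H^{s+1-\theta}}N .
\]
Since $s+1-\theta=(1-\gamma)(s+\alpha)$, we have $\|u\|_{H^{s+1-\theta}}\le\|u\|_2^\gamma\|u\|_{H^{s+\alpha}}^{1-\gamma}$. Young's inequality with the exponents $\frac2\gamma$, $\frac2{1-\gamma}$ and $2$ now gives, with a smaller $c$,
\begin{equation}\label{energy}
\frac d{dt}N^2+c\nu\|u\|_{H^{s+\alpha}}^2\le(C\|\nabla u\|_\infty+K)N^2+K[b]_\theta^{2/\gamma}.
\end{equation}
Note that $[b]_\theta$ appears here as a source and not in the growth rate. By Theorem \ref{thm:holder}(a), the last term is at most $Ke^{CA(t)}$. Gr\"onwall's inequality yields \eqref{single}.
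\end{proof}

\medskip
\noindent{\bf Step (iii):}
Let $\eta=\min\{1,s+\alpha-\frac52\}>0$. By \eqref{curlLP} and Bernstein's inequality, there is $C_2$ such that for every $Q\ge1$
\[
\|\nabla u\|_\infty\le C\|u\|_2+C_2\sum_{q=1}^Q\|\Delta_q\omega\|_\infty+C\lambda_Q^{-\eta}\|u\|_{H^{s+\alpha}} .
\]
Choose
\begin{equation}\label{c0}
c_0=\min\Big\{\frac{\eta\ln2}{4\kappa C_2},\ \frac\gamma{2\kappa}\Big\}.
\end{equation}
Suppose that \eqref{criterionQ} holds, and let $A_*=\eta Q\ln2/(2\kappa)$. Then $e^{\kappa A_*}=\lambda_Q^{\eta/2}$ and $C_2c_0Q\le A_*/2$. Integrating in time and using \eqref{single}, we find
\[
A(t)\le K+\tfrac12A_*+K\lambda_Q^{-\eta}e^{\kappa A(t)},\qquad0\le t<T .
\]
Whenever $A(t)\le A_*$, the right side is at most $2K+\frac12A_*$. This is less than $A_*$ if $Q\ge Q_0$ and $Q_0$ is large in terms of $K$. Since $A$ is continuous and $A(0)=0$, it follows that $A(t)<A_*$ on $[0,T)$. By \eqref{single}, and after enlarging $Q_0$,
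\[
\|u(t)\|_{H^s}+\|b(t)\|_{H^s}\le K\lambda_Q^{1/2}\le2^Q,\qquad0\le t<T .
\]
Finally, \eqref{criterion} implies \eqref{criterionQ} for arbitrarily large $Q$. This completes the proof of Theorem \ref{thm}. \qed

\subsection{Alternative versions of the criterion}
We now prove Theorem \ref{thm:compare}.

\medskip
\noindent{\bf Condition (1).}
Let $d_q=\int_0^T\|\Delta_q\omega\|_\infty\,dt$. Each $d_q$ is finite, by Bernstein's inequality and the energy bound. For fixed $\varepsilon>0$,
\[
\int_0^{T-\varepsilon}\|\Delta_q\omega\|_\infty\,dt\lesssim\lambda_q^{-\eta}\int_0^{T-\varepsilon}\|u\|_{H^{s+\alpha}}\,dt\to0\qquad\text{as }q\to\infty .
\]
So (1) means that $\limsup_qd_q<c_0$. This implies \eqref{criterion}.

\medskip
\noindent{\bf Conditions (2) and (3).}
These are equivalent by \eqref{curlLP}. By the absolute continuity of the integral, they make the limit in (1) equal to zero.

\medskip
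\noindent{\bf Condition (4).}
Let $\Sigma=u\otimes u-b\otimes b$, so that $\partial_tu_q+\nu\La u_q=-\mathbb P\nabla\cdot\Sigma_q$. The argument for \eqref{S3}, rescaled, shows that $e^{-\nu t\La}$ has $L^\infty$ norm $\lesssim(1+\nu\lambda_q^{2\alpha}t)^{-2}$ on the shell $q$. Duhamel's formula from the time $T-\varepsilon$ therefore gives
\[
\nu\int_{T-\varepsilon}^T\|\Delta_q\omega\|_\infty\,dt\lesssim\lambda_q^{1-2\alpha}\|u_q(T-\varepsilon)\|_\infty+\int_{T-\varepsilon}^T\lambda_q^{2-2\alpha}\|\Sigma_q\|_\infty\,dt .
\]
The first term on the right is $\lesssim\lambda_q^{5/2-2\alpha-s}\|u(T-\varepsilon)\|_{H^s}$, which tends to zero as $q\to\infty$. The second tends to zero with $\varepsilon$, uniformly in $q$. Hence (1) holds.

\medskip
\noindent{\bf Condition (5).}
Suppose that the solution is not regular on $[0,T]$, so that $Y=1+N^2$ is unbounded as $t\to T$. Insert $\|\nabla u\|_\infty\lesssim\|u\|_{H^{s+\alpha}}$ and $[b]_\theta\lesssim N$ into \eqref{energy}. Since $1/\gamma>2$, Young's inequality gives $Y'\le KY^{1/\gamma}$. Consequently
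\[
Y(t)\ge\big(K(T-t)\big)^{-\gamma/(1-\gamma)},\qquad0\le t<T .
\]
Comparing this with \eqref{single} and \eqref{c0}, we get
\[
\liminf_{t\to T-}\frac{A(t)}{|\ln(T-t)|}\ge\frac\gamma{2\kappa}\ge c_0 .
\]
So (5) fails. \qed

\subsection{The ideal case}
It remains to prove Theorem \ref{thm:holder}(b). Here $s>\frac52$, so all exponents in $(0,1)$ are admissible. The function $f(t)=\|u(t)\|_2+\|\omega(t)\|_\infty$ is integrable on $(0,T)$. By \eqref{curlLP},
\[
a_q\le\|\nabla u_{\le q}\|_\infty+2\lambda_q\|u-u_{\le q}\|_\infty\le C_3\,qf,\qquad q\ge1 .
\]
Fix $\theta_0\in(\theta,1)$, and let $C_1$ be valid in Proposition \ref{prop} for all exponents in $[\theta,\theta_0]$. Put $R=4C_1$, and choose $L$ with $2^{-L/(C_3R^3)}\le1/R$. Then choose $t_0<T$ so close to $T$ that
\[
\vartheta(t):=\theta_0-L\int_{t_0}^tf\,d\tau\ge\theta\qquad\text{on }[t_0,T).
\]
For $T'\in(t_0,T)$ let
\[
M=\sup\big\{\lambda_q^{\vartheta(t)}h_q(t):\ q\ge1,\ t_0\le t\le T'\big\}<\infty .
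\]

Take $q\ge1$ and $t_2\in[t_0,T']$. Let $t_1\in[t_0,t_2]$ be the smallest time for which $C_3q\int_{t_1}^{t_2}f\,dt\le R^{-3}$. If $t_1=t_0$, then $\lambda_q^{\vartheta(t_2)}h_q(t_1)\le H_{\theta_0}(t_0)$. Otherwise equality holds in the definition of $t_1$, and
\[
\lambda_q^{\vartheta(t_2)}h_q(t_1)\le2^{-q(\vartheta(t_1)-\vartheta(t_2))}M=2^{-L/(C_3R^3)}M\le M/R .
\]
The function $\vartheta$ does not increase, and the shells $p\le0$ are bounded by the energy. Hence $H_{\vartheta(t_2)}\le M+K$ on $[t_1,t_2]$. Proposition \ref{prop} with the exponent $\vartheta(t_2)$ gives
\[
\lambda_q^{\vartheta(t_2)}h_q(t_2)\le C_1H_{\theta_0}(t_0)+\tfrac14M+\tfrac14(M+K).
\]
Taking the supremum over $q$ and $t_2$, we obtain $M\le2C_1H_{\theta_0}(t_0)+K$. This bound does not depend on $T'$, and $\vartheta\ge\theta$. So $H_\theta$ is bounded on $[0,T)$. \qed

\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014), 277--304.

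\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. 127 (1994), 159--181.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{CKS} R. E. Caflisch, I. Klapper and G. Steele, \emph{Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD}, Comm. Math. Phys. 184 (1997), 443--455.

\bibitem{CCM} M. Cannone, Q. Chen and C. Miao, \emph{A losing estimate for the ideal MHD equations with application to blow-up criterion}, SIAM J. Math. Anal. 38 (2007), 1847--1859.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, \emph{The Beale-Kato-Majda criterion for the 3D magneto-hydrodynamics equations}, Comm. Math. Phys. 275 (2007), 861--872.

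\bibitem{CD} A. Cheskidov and M. Dai, \emph{Regularity criteria for the 3D Navier-Stokes and MHD equations}, arXiv:1507.06611.

\bibitem{CS} A. Cheskidov and R. Shvydkoy, \emph{A unified approach to regularity problems for the 3D Navier-Stokes and Euler equations: the use of Kolmogorov's dissipation range}, J. Math. Fluid Mech. 16 (2014), 263--273.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{DY} M. Dai and X. Yang, \emph{Finite-time blowup for 3D ideal magnetohydrodynamics system}, arXiv:2612.33520.

\bibitem{FO} J. Fan and T. Ozawa, \emph{Regularity criteria for the magnetohydrodynamic equations with partial viscous terms and the Leray-$\alpha$-MHD model}, Kinet. Relat. Models 2 (2009), 293--305.

\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, \emph{Higher order commutator estimates and local existence for the non-resistive MHD equations and related models}, J. Funct. Anal. 267 (2014), 1035--1056.

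\bibitem{GS} P. Goldreich and S. Sridhar, \emph{Toward a theory of interstellar turbulence. II. Strong Alfv\'enic turbulence}, Astrophys. J. 438 (1995), 763--775.

\bibitem{HX} C. He and Z. Xin, \emph{On the regularity of weak solutions to the magnetohydrodynamic equations}, J. Differential Equations 213 (2005), 235--254.

\bibitem{LZ} Z. Lei and Y. Zhou, \emph{BKM's criterion and global weak solutions for magnetohydrodynamics with zero viscosity}, Discrete Contin. Dyn. Syst. 25 (2009), 575--583.

\bibitem{LXZ} F. Lin, L. Xu and P. Zhang, \emph{Global small solutions of 2-D incompressible MHD system}, J. Differential Equations 259 (2015), 5440--5485.

\bibitem{P} F. Planchon, \emph{An extension of the Beale-Kato-Majda criterion for the Euler equations}, Comm. Math. Phys. 232 (2003), 319--326.

\bibitem{Zh} Y. Zhou, \emph{Remarks on regularities for the 3D MHD equations}, Discrete Contin. Dyn. Syst. 12 (2005), 881--886.

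\end{thebibliography}

\end{document}
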